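\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amscd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Imm}{Im}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\modM}{\mathrm{mod}\text{-}\mathcal{M}}
\newcommand{\effM}{\mathrm{mod}_0\text{-}\mathcal{M}}

\begin{document}

\title{A short proof of the higher Auslander formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

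\begin{abstract}
For a small $n$-abelian category $\cM$, the Yoneda functor identifies $\cM$ with an $n$-cluster tilting subcategory of the quotient of $\modM$ by the effaceable functors. We give a short proof of this theorem of Ebrahimi--Nasr-Isfahani and Kvamme, working directly from the axioms. Its main step turns a resolution into a coresolution by repeating a single mapping cone construction.
\end{abstract}

\maketitle

\section{Introduction}

Iyama's higher Auslander--Reiten theory \cite{I} takes place in $n$-cluster tilting subcategories of abelian categories. To describe such subcategories intrinsically, Jasso defined $n$-abelian categories, and he showed that $n$-cluster tilting subcategories satisfy his axioms \cite[Theorem 3.16]{J}. He also obtained a converse under additional hypotheses, among them the existence of enough projectives. The converse for all small $n$-abelian categories is due to Ebrahimi and Nasr-Isfahani \cite{EN2} and, independently, to Kvamme \cite{Kv2}.

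In both papers the ambient abelian category is the one suggested by Auslander's formula \cite{Au}. This formula recovers a small abelian category $\cM$ as the quotient of the category $\modM$ of finitely presented functors by the subcategory $\effM$ of effaceable functors. It is the case $n=1$ of the following result, which is \cite[Theorem A]{EN2}.

\begin{theoremA}[Theorem \ref{main}]
If $\cM$ is a small $n$-abelian category, then $\effM$ is a Serre subcategory of $\modM$, and the Yoneda functor induces an equivalence between $\cM$ and an $n$-cluster tilting subcategory of
\[
\cB=\frac{\modM}{\effM}.
\]
\end{theoremA}

Our purpose is to simplify the proof. By construction $\cM$ generates $\cB$, and $n$-kernels in $\cM$ are exact in $\cB$. The difficulty lies on the other side, in showing that $\cM$ cogenerates $\cB$. In \cite{EN2} this is deduced from the exactness of arbitrary $n$-cokernels in $\cB$. That fact is imported from \cite[Proposition 3.2]{EN1}, which relies on Jasso's diagram of iterated $n$-pullbacks \cite[Proposition 3.13]{J}. In \cite{Kv2} the same exactness is encoded in (A3), one of a list of intermediate axioms that must be verified for $n$-abelian categories. The later realisation theorem for $n$-exact categories \cite{Kv3} is more general, but needs a Gabriel--Quillen embedding and a theory of higher extension closure.

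We avoid this step. A resolution of $B\in\cB$ given by an $n$-kernel begins with a monomorphism, and this monomorphism also begins an $n$-exact sequence. Cancelling one against the other in a mapping cone moves the left end of the complex one degree to the right. After $n+1$ such moves the complex is a coresolution of $B$ with $n$ terms (Lemma \ref{move} and Proposition \ref{res}). We need no $n$-pullbacks, no $n$-pushouts and no previous result on $n$-abelian categories, and we only take $n$-cokernels of monomorphisms.

Mapping cones are a standard tool in this subject since \cite{J}. What we believe to be new is their use to obtain the coresolutions directly. The other ingredients are known, and we include short proofs of them. Lemma \ref{eff} is in \cite[Section 3]{EN2} and goes back to \cite{Au}. Proposition \ref{lift}, which replaces the long rigidity argument of \cite{EN2}, is a special case of Ebrahimi's comparison of extension groups under a Serre quotient \cite{E}; in degree zero it is classical \cite{G,GL}. The last step is one direction of the criterion in \cite[Proposition 4.4]{Kv1}, which has its origin in \cite{I}.

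Section 2 collects the definitions and the general facts on abelian categories that we use. In Section 3 we embed $\cM$ in $\cB$ as an $n$-rigid subcategory. Section 4 contains the cone construction and the proof of Theorem A.

\subsection{Notation}
We fix an integer $n\geq 1$ and a small $n$-abelian category $\cM$. Subcategories are full and differentials raise degree. A complex $X$ is {\em concentrated in $[a,b]$} if $X^i=0$ for $i<a$ and for $i>b$. Extension groups are Yoneda groups \cite[Chapter VII]{Mi}, with $\Ext^0=\Hom$. They have the usual long exact sequences, and can be computed from projective resolutions when these exist. An exact functor induces maps on them which respect Yoneda products.

\section{Preliminaries}

The definitions below are taken from \cite{J}.

\subsection{$n$-abelian categories}
Consider a complex
\begin{equation}\label{seq}
X^0\xrightarrow{d^0}X^1\xrightarrow{d^1}\cdots\xrightarrow{d^{n}}X^{n+1}
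\end{equation}
in an additive category. It is {\em left $n$-exact}, and $(d^0,\ldots,d^{n-1})$ is an {\em $n$-kernel} of $d^n$, if
\[
0\to\Hom(Y,X^0)\to\Hom(Y,X^1)\to\cdots\to\Hom(Y,X^{n+1})
\]
is exact for all objects $Y$. It is {\em right $n$-exact}, and $(d^1,\ldots,d^n)$ is an {\em $n$-cokernel} of $d^0$, if
\[
0\to\Hom(X^{n+1},Y)\to\Hom(X^n,Y)\to\cdots\to\Hom(X^0,Y)
\]
is exact for all $Y$. It is an {\em $n$-exact sequence} if both conditions hold.

\begin{definition}(\cite[Definition 3.1]{J})
An additive category is {\em $n$-abelian} if
\begin{itemize}
\item[(i)] its idempotents split;
\item[(ii)] all morphisms have $n$-kernels and $n$-cokernels;
\item[(iii)] a right $n$-exact complex \eqref{seq} is $n$-exact whenever $d^0$ is a monomorphism;
\item[(iv)] a left $n$-exact complex \eqref{seq} is $n$-exact whenever $d^n$ is an epimorphism.
\end{itemize}
\end{definition}

Suppose that $\cN$ is a subcategory of an abelian category $\cA$. It is {\em generating} if each object of $\cA$ is a quotient of an object of $\cN$, and {\em cogenerating} if each object of $\cA$ embeds in an object of $\cN$. A {\em left $\cN$-approximation} of $A\in\cA$ is a morphism $A\to N$, with $N\in\cN$, through which all morphisms from $A$ to objects of $\cN$ factor. {\em Right approximations} are dual, and $\cN$ is {\em functorially finite} if each object of $\cA$ has approximations of both kinds. We call $\cN$ {\em $n$-rigid} if $\Ext^k_\cA(\cN,\cN)=0$ for $0<k<n$.

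\begin{definition}(\cite[Definition 3.14]{J})
The subcategory $\cN$ is {\em $n$-cluster tilting} if it is generating, cogenerating and functorially finite, and equals each of
\begin{align*}
\cN^{\perp}&=\{A\in\cA\mid \Ext^k_\cA(\cN,A)=0\text{ for }0<k<n\},\\
{}^{\perp}\cN&=\{A\in\cA\mid \Ext^k_\cA(A,\cN)=0\text{ for }0<k<n\}.
\end{align*}
\end{definition}

\subsection{Functors and Serre quotients}
Write $H_X=\Hom_\cM(-,X)$ for an object $X$ of $\cM$, and $H_f=\Hom_\cM(-,f)$ for a morphism $f$. The category $\modM$ consists of the additive contravariant functors from $\cM$ to abelian groups that are isomorphic to $\Coker H_f$ for some $f$. Such a functor is {\em effaceable}, or belongs to $\effM$, if $f$ can be chosen to be an epimorphism in $\cM$. The existence of $n$-kernels gives weak kernels in $\cM$, so $\modM$ is abelian, with exactness tested objectwise \cite[Theorem 1.4]{Fr}. By Yoneda's lemma the functors $H_X$ are projective.

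A {\em Serre subcategory} $\cC$ of an essentially small abelian category $\cA$ is a nonempty subcategory closed under subobjects, quotients and extensions. We use two properties of Gabriel's quotient $q:\cA\to\cA/\cC$; see \cite[Chapter III, \S1]{G}.
\begin{itemize}
\item[(Q1)] The category $\cA/\cC$ is abelian and has the same objects as $\cA$. The functor $q$ is exact, and $q(F)=0$ if and only if $F\in\cC$.
\item[(Q2)] Each morphism $q(F_1)\to q(F_2)$ has the form $q(h)q(s)^{-1}$, for morphisms $s:G\to F_1$ and $h:G\to F_2$ of $\cA$ with $q(s)$ invertible.
\end{itemize}

\section{A rigid embedding in an abelian category}

From now on $\cA=\modM$.

\begin{lemma}\label{eff}
For $F\in\cA$ the following conditions are equivalent:
\begin{itemize}
\item[(1)] $F$ is effaceable;
\item[(2)] $\Ext^k_\cA(F,H_Y)=0$ for all $Y\in\cM$ and $0\leq k\leq n$;
\item[(3)] $\Hom_\cA(F,H_Y)=0$ for all $Y\in\cM$.
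\end{itemize}
Moreover, $\effM$ is a Serre subcategory of $\cA$.
\end{lemma}

\begin{proof}
If $F=\Coker H_f$, then $\Hom_\cA(F,H_Y)$ is the kernel of $\Hom_\cM(f,Y)$. Thus (3) says that $f$ is an epimorphism, which proves $(1)\Leftrightarrow(3)$. An epimorphism $f$ is the last morphism of an $n$-exact sequence \eqref{seq}. By left $n$-exactness,
\[
0\to H_{X^0}\to\cdots\to H_{X^{n+1}}\to F\to 0
\]
is a projective resolution. Applying $\Hom_\cA(-,H_Y)$ and using right $n$-exactness, we get (2). Clearly (2) implies (3).

Condition (3) passes to quotients and extensions. If $F'$ is a subobject of an effaceable functor $F$, then $F/F'$ is therefore effaceable, and the outer terms of the exact sequence
\[
\Hom_\cA(F,H_Y)\to\Hom_\cA(F',H_Y)\to\Ext^1_\cA(F/F',H_Y)
\]
vanish by (2). So $F'$ is effaceable.
\end{proof}

We can now form the quotient functor $q:\cA\to\cB=\cA/(\effM)$.

\begin{proposition}\label{lift}
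For $F\in\cA$ and $Y\in\cM$, the map
\[
q:\Ext^k_\cA(F,H_Y)\longrightarrow\Ext^k_\cB(q(F),q(H_Y))
\]
is bijective if $k=0$ and surjective if $0<k<n$.
\end{proposition}

\begin{proof}
If $\varphi:F\to H_Y$ satisfies $q(\varphi)=0$, then $\Imm\varphi$ is an effaceable subobject of $H_Y$, so it is zero by Lemma \ref{eff}. This is injectivity for $k=0$.

We prove surjectivity for $0\leq k<n$ by induction on $k$, for all $F$ at once. Let $\xi\in\Ext^k_\cB(q(F),q(H_Y))$. Suppose that $g:G\to F$ is a morphism of $\cA$ such that $q(g)$ is an epimorphism. Then $\Coker g$ is effaceable. Hence the inclusion identifies $q(\Imm g)$ with $q(F)$, and by Lemma \ref{eff} we have an exact sequence
\[
\Ext^k_\cA(F,H_Y)\to\Ext^k_\cA(\Imm g,H_Y)\to\Ext^{k+1}_\cA(\Coker g,H_Y)=0.
\]
So it suffices to lift $\xi$ to $\Ext^k_\cA(\Imm g,H_Y)$ for one such $g$.

For $k=0$, use (Q2) to write $\xi=q(h)q(g)^{-1}$ with $g:G\to F$ and $h:G\to H_Y$. As $\Ker g$ is effaceable, $h$ vanishes on it. The induced morphism $\Imm g\to H_Y$ lifts $\xi$.

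For $k>0$, represent $\xi$ by an exact sequence
\[
0\to q(H_Y)\to E_k\to\cdots\to E_1\xrightarrow{p}q(F)\to0.
\]
By (Q2), after replacing $E_1$ by an isomorphic object, we have $p=q(g)$ for some $g:G\to F$. Let $\varepsilon$ be the class of $0\to\Ker g\to G\to\Imm g\to0$. Cutting the displayed sequence at $\Ker p=q(\Ker g)$ expresses $\xi$ as a Yoneda product $\eta\cdot q(\varepsilon)$, with $\eta\in\Ext^{k-1}_\cB(q(\Ker g),q(H_Y))$. By induction $\eta=q(\eta')$ for some $\eta'$, and then $\eta'\cdot\varepsilon$ lifts $\xi$.
\end{proof}

Define $\widetilde H:\cM\to\cB$ by $\widetilde H(X)=q(H_X)$, and write $\cN$ for its essential image.

\begin{corollary}\label{emb}
The following hold.
\begin{itemize}
\item[(a)] $\widetilde H$ is fully faithful, and $\cN$ is $n$-rigid and closed under direct summands.
\item[(b)] If \eqref{seq} is left $n$-exact in $\cM$, then $0\to\widetilde H(X^0)\to\cdots\to\widetilde H(X^{n+1})$ is exact. If \eqref{seq} is $n$-exact, then in addition $\widetilde H(d^n)$ is an epimorphism.
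\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $F=H_X$ in Proposition \ref{lift}. Yoneda's lemma gives full faithfulness, and the projectivity of $H_X$ gives rigidity. A direct summand of $\widetilde H(X)$ is then the image of $\widetilde H(e)$ for an idempotent $e$ of $X$. It lies in $\cN$ because $e$ splits in $\cM$.

(b) Apply $q$ to the exact sequence $0\to H_{X^0}\to\cdots\to H_{X^{n+1}}\to\Coker H_{d^n}\to0$. In the $n$-exact case $d^n$ is an epimorphism, so $\Coker H_{d^n}$ is effaceable.
\end{proof}

\section{Proof of the main theorem}

We regard $\cM$ as a subcategory of $\cB$ by means of $\widetilde H$. The cohomology of a complex in $\cM$ is always taken in $\cB$. In particular, $n$-exact sequences are acyclic by Corollary \ref{emb}(b). The next lemma is the key step.

\begin{lemma}\label{move}
Let $X$ be a complex in $\cM$ concentrated in $[a,b]$, where $b\geq a+n$, and suppose that $d_X^a$ is a monomorphism in $\cM$. Then some complex $X'$ in $\cM$, concentrated in $[a+1,b]$, has the same cohomology as $X$.
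\end{lemma}

\begin{proof}
Complete $d^a_X$ to an $n$-exact sequence $Z$, viewed as a complex concentrated in $[a,a+n+1]$. The identity in degrees $a$ and $a+1$ extends to a chain map $u:Z\to X$:
\[
\begin{CD}
0@>>>Z^a@>>>Z^{a+1}@>>>Z^{a+2}@>>>\cdots\\
@. @| @| @VV{u^{a+2}}V @.\\
0@>>>X^a@>>>X^{a+1}@>>>X^{a+2}@>>>\cdots
\end{CD}
\]
Indeed, if $u$ is defined up to degree $i\geq a+1$, then $d_X^iu^id_Z^{i-1}=d_X^id_X^{i-1}u^{i-1}=0$. Since $Z$ is right $n$-exact, $d_X^iu^i=u^{i+1}d_Z^i$ for some $u^{i+1}$.

Let $C$ be the mapping cone of $u$, so that
\[
C^i=X^i\oplus Z^{i+1},\qquad
d_C^i=\begin{pmatrix}d_X^i&u^{i+1}\\0&-d_Z^{i+1}\end{pmatrix}.
\]
As $Z$ is acyclic, $C$ has the same cohomology as $X$. Omitting the four summands $X^a$, $X^{a+1}$, $Z^a$, $Z^{a+1}$ leaves the subcomplex
\[
X':\quad 0\to Z^{a+2}\to X^{a+2}\oplus Z^{a+3}\to X^{a+3}\oplus Z^{a+4}\to\cdots
\]
of $C$, with $Z^{a+2}$ in degree $a+1$. It is concentrated in $[a+1,b]$, because $a+n\leq b$. The quotient $C/X'$ is the cone of the identity of the two-term complex $X^a\to X^{a+1}$, so it is acyclic. Hence $X'$ has the same cohomology as $C$.
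\end{proof}

\begin{proposition}\label{res}
For each $B\in\cB$ there are exact sequences
\begin{align}
&0\to B\to X^0\to\cdots\to X^{n-1}\to0,\label{cores}\\
&0\to Y^0\to\cdots\to Y^{n-1}\to B\to0\label{resol}
\end{align}
in $\cB$ with all $X^i$ and $Y^i$ in $\cM$.
\end{proposition}

\begin{proof}
By (Q1), $B$ is the cokernel in $\cB$ of a morphism $f$ of $\cM$. By Corollary \ref{emb}(b), $f$ and an $n$-kernel of $f$ form a complex in $\cM$, concentrated in $[-n-1,0]$, whose only cohomology is $B$ in degree $0$.

Suppose that a complex in $\cM$ with this cohomology is concentrated in $[a,n-1]$, where $a<0$. Then $n-1\geq a+n$, and the differential $d^a$ is a monomorphism in $\cB$, hence in $\cM$. So Lemma \ref{move} applies successively with $a=-n-1,\ldots,-1$ and $b=n-1$. The result is a complex $X$ in $\cM$, concentrated in $[0,n-1]$, whose only cohomology is $B$ in degree $0$. This gives \eqref{cores}.

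Now take an $n$-kernel of $d^0:X^0\to X^1$, where $X^1=0$ if $n=1$. By Corollary \ref{emb}(b) we get an exact sequence $0\to Y^0\to\cdots\to Y^{n-1}\to X^0\to X^1$ in $\cB$. Since $\Ker d^0\cong B$, this gives \eqref{resol}.
\end{proof}

One dimension shift now yields both the approximations and the maximality of $\cN$.

\begin{theorem}\label{main}
The functor $\widetilde H$ is an equivalence from $\cM$ to $\cN$, and $\cN$ is $n$-cluster tilting in $\cB$.
\end{theorem}

\begin{proof}
By Corollary \ref{emb}(a), $\widetilde H:\cM\to\cN$ is an equivalence, $\cN$ is closed under direct summands, and $\cN\subseteq\cN^\perp\cap{}^\perp\cN$. By Proposition \ref{res}, $\cN$ is generating and cogenerating.

Given $B\in\cB$, break \eqref{cores} into short exact sequences
\[
0\to K^i\to X^i\to K^{i+1}\to0\qquad(0\leq i<n),
\]
where $K^0=B$ and $K^n=0$. Let $W\in\cN^\perp$. Since $\Ext^i_\cB(X^i,W)=0$ for $0<i<n$, the connecting maps are injections
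\[
\Ext^1_\cB(K^1,W)\hookrightarrow\cdots\hookrightarrow\Ext^n_\cB(K^n,W)=0.
\]
Thus $\Ext^1_\cB(K^1,W)=0$, and every morphism $B\to W$ factors through $B\to X^0$.

Letting $W$ run through $\cN$, we see that $B\to X^0$ is a left $\cN$-approximation. If $B\in\cN^\perp$, we may take $W=B$ and factor the identity. Then $B$ is a direct summand of $X^0$, so $B\in\cN$. Hence $\cN^\perp=\cN$.

This argument used only \eqref{cores}, rigidity and closure under direct summands. It therefore applies in $\cB^{\mathrm{op}}$, with \eqref{resol} in place of \eqref{cores}. There it shows that $Y^{n-1}\to B$ is a right $\cN$-approximation and that ${}^\perp\cN=\cN$.
\end{proof}

\begin{remark}
The proof of Theorem A used only the following properties of the small additive category $\cM$: idempotents split, $n$-kernels exist, every monomorphism begins an $n$-exact sequence, and every epimorphism ends one. Since $n$-cluster tilting subcategories are $n$-abelian \cite[Theorem 3.16]{J}, these properties already force all morphisms to have $n$-cokernels. A related redundancy was found by Gulisz \cite[Section 3]{Gu}, who derives $n$-cokernels from $n$-kernels and weak cokernels.
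\end{remark}

\end{document}
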